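\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Gibbs measures from densities on unstable manifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parmenter and Pollicott showed that each Gibbs measure of a hyperbolic attractor is the limit of averaged push forwards of suitably weighted volume on a piece of unstable manifold. We give a short proof of their theorem. Spreading the weighted volume over Bowen balls produces a measure whose density with respect to the Gibbs measure is bounded uniformly in time, and convergence then follows from the ergodic theorem. No entropy estimate or formula for the pressure is needed. The argument applies equally to flows, and the version for continuous potentials follows by convexity.
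\end{abstract}

\section{Introduction}

A mixing hyperbolic attractor carries one Gibbs measure for each H\"older continuous potential. The Sinai--Ruelle--Bowen measure stands out among these because it can be obtained by iterating the volume on an unstable manifold. Parmenter and Pollicott \cite{PP} discovered that all the others can be obtained in this way too, once the volume is given a weight depending on time. The purpose of this note is to give a simpler proof of their result.

\subsection{Gibbs measures for diffeomorphisms}

Let $f:X\to X$ be a mixing hyperbolic attractor (see \S\ref{sec:def}), and let $\mathcal M_f(X)$ denote its invariant probability measures. The \emph{pressure} of a continuous function $G:X\to\mathbb R$ is
\begin{equation}\label{eq:P}
P(G)=\sup\Big\{h(\nu)+\int G\,d\nu \;:\; \nu\in\mathcal M_f(X)\Big\},
\end{equation}
where $h(\nu)$ is the entropy, and a measure attaining the supremum is an \emph{equilibrium state}. A H\"older continuous $G$ has exactly one equilibrium state, its \emph{Gibbs measure} $\mu_G$. The choice $G=\Phi$, where
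$$\Phi(y)=-\log|\det(Df|E^u_y)|,$$
gives the SRB measure.

We write $\lambda$ for the induced Riemannian volume on unstable manifolds, and put $G^n=\sum_{k=0}^{n-1}G\circ f^k$. By a \emph{piece of unstable manifold} we mean a Borel subset $W$ of an unstable manifold $W^u(x)$ which, in the topology of that leaf, is a relatively compact neighbourhood of $x$. Every local unstable manifold $W^u_\delta(x)$ is such a piece. The classical result is the following.

\begin{thm}[Sinai \cite{sinai}, Ruelle \cite{ruelle}]\label{thm:srb}
For a $C^{1+\alpha}$ mixing hyperbolic attractor, the averaged push forwards of the normalized volume on a local unstable manifold converge in the weak star topology to the SRB measure.
\end{thm}

Given a piece $W$ and a continuous $G$, define probability measures $\lambda_n$ on $W$ and $\mu_n$ on $X$, for $n\ge1$, by
\begin{equation}\label{eq:def}
Z_n(G)=\int_W e^{G^n-\Phi^n}\,d\lambda,\qquad
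\frac{d\lambda_n}{d\lambda}=\frac{e^{G^n-\Phi^n}}{Z_n(G)},\qquad
\mu_n=\frac1n\sum_{k=0}^{n-1}f^k_*\lambda_n .
\end{equation}
We shall prove the next two theorems. The first is the main result of \cite{PP}, and contains Theorem \ref{thm:srb} as the case $G=\Phi$.

\begin{thm}[Parmenter--Pollicott]\label{thm:main}
Let $f:X\to X$ be a $C^{1+\alpha}$ mixing hyperbolic attractor and let $W$ be any piece of unstable manifold. If $G:X\to\mathbb R$ is H\"older continuous, then $\mu_n\to\mu_G$ in the weak star topology.
\end{thm}

\begin{thm}[Parmenter--Pollicott]\label{thm:cont}
In the same setting, if $G$ is only continuous, then every weak star accumulation point of $(\mu_n)$ is an equilibrium state for $G$.
\end{thm}

The proof in \cite{PP} has two stages. The first shows that $\frac1n\log Z_n(G)\to P(G)$, using spanning sets, separated sets and the density of unstable leaves. The second bounds the entropy of an accumulation point from below by Misiurewicz's method. The variational principle and the uniqueness of $\mu_G$ then identify the limit. This scheme is also used for partially hyperbolic attractors \cite{PP-ph} and Smale spaces \cite{PP-smale}; see \cite{DQ} for further extensions. The second stage can be replaced by convex duality, as in Kifer's theory of large deviations \cite{kifer}, which Parmenter \cite{parmenter} has applied on unstable leaves. That route still needs the first stage.

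Our proof of Theorem \ref{thm:main} has neither stage. Choose a point $y$ according to $\lambda_n$, and then a point $z$ according to $\mu_G$ conditioned on the Bowen ball of $y$. The two orbits stay close for $n$ steps, so they have nearly the same time averages. In the density of the law of $z$, the weight $e^{G^n}$ cancels against the measure of the Bowen ball, and what is left is bounded. The ergodic theorem for $\mu_G$ therefore controls the time averages of $z$, and hence those of $y$.

Besides the local structure of stable and unstable manifolds, the argument quotes only Bowen's theorem on $\mu_G$ (Theorem \ref{thm:bowen} below), which is also needed in \cite{PP}. We use the ergodicity of $\mu_G$ and the Gibbs inequality where \cite{PP} uses uniqueness. This adds nothing to the background required, since the standard proof of uniqueness establishes these two properties first \cite[\S20.3]{KH}.

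The idea of transferring the ergodic theorem from a Gibbs measure to volume by means of Bowen balls is due to Bowen and Ruelle. They used it, with a volume lemma and a covering argument, to show that almost every point in the basin is typical for the SRB measure; see \cite[Theorem 4.12]{bowen} and \cite[\S5]{BR}. Our proof adapts it to a general potential, with Fubini's theorem in place of coverings. It is also related to the work of Climenhaga, Pesin and Zelerowicz \cite{CPZ}, who construct a fixed reference measure on each leaf satisfying a leafwise Gibbs inequality. No such measure has to be constructed here.

\subsection{Gibbs measures for flows}

For a flow $\phi_t:X\to X$, pressure and equilibrium states are defined by \eqref{eq:P}, using the flow invariant measures and the entropy of $\phi_1$. We now put
$$G^T=\int_0^T G\circ\phi_t\,dt,\qquad \Phi(y)=-\frac{d}{dt}\Big|_{t=0}\log|\det(D\phi_t|E^u_y)|,$$
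and take $W$ to be a piece of strong unstable manifold. For $T>0$, define $Z_T(G)$ and $\lambda_T$ as in \eqref{eq:def}, and let $\mu_T=\frac1T\int_0^T(\phi_t)_*\lambda_T\,dt$.

\begin{thm}[Parmenter--Pollicott]\label{thm:flow}
Let $\phi_t:X\to X$ be a $C^{1+\alpha}$ mixing hyperbolic attracting flow. If $G$ is H\"older continuous, then $\mu_T\to\mu_G$ in the weak star topology as $T\to\infty$. If $G$ is only continuous, then every accumulation point of $\mu_T$ as $T\to\infty$ is an equilibrium state for $G$.
\end{thm}

The proof of Theorem \ref{thm:main} consists of Lemma \ref{lem:vol} and \S\ref{sec:main}. We deduce Theorem \ref{thm:cont} in \S\ref{sec:cont} and treat flows in \S\ref{sec:flow}.

\section{Definitions and a simple example}\label{sec:def}

Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a compact Riemannian manifold $M$, with distance $d$.

\begin{definition}\label{def:attr}
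A compact invariant set $X\subset M$ is a \emph{mixing hyperbolic attractor} if:
\begin{enumerate}
\item $T_XM$ has a continuous invariant splitting $E^s\oplus E^u$ for which $\|Df^n|E^s\|$ and $\|Df^{-n}|E^u\|$ decay exponentially in $n$, uniformly on $X$;
\item $X=\bigcap_{n\ge0}f^nO$ for some open set $O\supset X$; and
\item $f|X$ is topologically mixing and has dense periodic points.
\end{enumerate}
\end{definition}

For $y\in X$ we use the closed \emph{Bowen balls}
$$B(y,n,\epsilon)=\{z\in X: d(f^ky,f^kz)\le\epsilon\ \text{ for }0\le k\le n\}.$$
The relation $z\in B(y,n,\epsilon)$ is closed, and is symmetric in $y$ and $z$.

\begin{example}
The proof is easy to picture for a linear hyperbolic automorphism of $\mathbb T^2$ with $G=0$. Here $\mu_G$ is area, and $\lambda_n$ is normalized length on an unstable segment $W$. A Bowen ball is a thin region, of size about $\epsilon$ in the stable direction and exponentially small in the unstable direction. If the mass at each $y\in W$ is spread evenly over $B(y,n,\epsilon)$, it fills a strip around $W$ whose width does not shrink as $n$ grows. The resulting measure is thus at most a fixed multiple of area.
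\end{example}

\section{Preliminaries for Theorem \ref{thm:main}}

We state the two classical results that we use, and then prove one geometric estimate.

\subsection{Unstable manifolds}

The unstable manifold $W^u(p)$ of $p\in X$ consists of the points $y$ with $d(f^{-k}y,f^{-k}p)\to0$ as $k\to+\infty$. It is an injectively immersed $C^1$ submanifold tangent to $E^u$, and it lies in $X$ because $X$ is an attractor. We write
$$W^u_\epsilon(p)=\{y\in W^u(p): d(f^ky,f^kp)\le\epsilon\ \text{ for all }k\le0\}.$$
By the chain rule and the change of variables formula,
\begin{equation}\label{eq:jac}
\lambda(f^nA)=\int_A e^{-\Phi^n}\,d\lambda\qquad\text{for Borel sets }A\subset W^u(p).
\end{equation}

\begin{lemma}[{see \cite[Chapter 3]{bowen} or \cite[\S6.4]{KH}}]\label{lem:local}
There is $\epsilon_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] For $p\in X$, the sets $W^u_\epsilon(p)$, $0<\epsilon\le\epsilon_0$, form a basis of neighbourhoods of $p$ in the leaf $W^u(p)$.
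\item[(b)] For $0<\epsilon\le\epsilon_0$, the volume $\lambda(W^u_\epsilon(p))$ is bounded away from $0$ and $\infty$, uniformly in $p\in X$.
\item[(c)] For $0<\epsilon\le\epsilon_0$, each $x\in X$ has an open neighbourhood $U$ in $X$ such that for every $z\in U$ there is $p\in W^u_\epsilon(x)$ with $d(f^kp,f^kz)\le\epsilon$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

Parts (a) and (b) come from the stable manifold theorem: $W^u_\epsilon(p)$ lies between two balls about $p$, of radii comparable to $\epsilon$, in a uniformly $C^1$ family of discs. Part (c) is the local product structure, $p$ being the point where $W^u_\epsilon(x)$ meets the local stable manifold of $z$.

\subsection{The Gibbs inequality}

\begin{thm}[{Bowen \cite{bowen-unique,bowen}; see \cite[\S20.3]{KH}}]\label{thm:bowen}
A H\"older continuous $G:X\to\mathbb R$ has a unique equilibrium state $\mu_G$. This measure is ergodic, and for each sufficiently small $\epsilon>0$ there is $K\ge1$ such that
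\begin{equation}\label{eq:gibbs}
K^{-1}\le\frac{\mu_G(B(y,n,\epsilon))}{e^{G^n(y)-nP(G)}}\le K\qquad\text{for all }y\in X,\ n\ge1.
\end{equation}
In particular, $\mu_G$ is positive on non-empty open subsets of $X$.
\end{thm}

Bowen balls are often taken to be open, or defined using $0\le k<n$. These conventions affect only the value of $K$.

\subsection{Volume and Bowen balls}

Fix a piece $W$ of unstable manifold around $x$.

\begin{lemma}\label{lem:vol}
For each sufficiently small $\epsilon>0$ there are constants $a,b>0$ and a non-empty open set $U\subset X$ such that, for all $n\ge1$, the function
$$V_n(z)=\lambda\big(f^n(W\cap B(z,n,\epsilon))\big)$$
satisfies $V_n\le b$ on $X$ and $V_n\ge a$ on $U$.
\end{lemma}

\begin{proof}
Take $\epsilon\le\epsilon_0/2$ so small that $W^u_\epsilon(x)\subset W$.

\emph{Upper bound.} By Lemma \ref{lem:local}(a), we can cover $W$ by finitely many sets $W^u_\epsilon(x_1),\dots,W^u_\epsilon(x_N)$. Suppose that $y,y'\in W^u_\epsilon(x_i)\cap B(z,n,\epsilon)$. Comparing with the orbit of $x_i$ for $k\le0$, and with that of $z$ for $0\le k\le n$, we get $d(f^ky,f^ky')\le2\epsilon$ for all $k\le n$. In other words, $f^ny'\in W^u_{2\epsilon}(f^ny)$. Hence
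$$V_n(z)\le b:=N\sup_{q\in X}\lambda(W^u_{2\epsilon}(q)).$$

\emph{Lower bound.} Apply Lemma \ref{lem:local}(c) with $\epsilon/2$ to obtain $U$ and, for $z\in U$, a point $p$. Suppose that $f^ny\in W^u_{\epsilon/2}(f^np)$, so that $y\in W^u(x)$ and $d(f^ky,f^kp)\le\epsilon/2$ for all $k\le n$. The orbit of $p$ is within $\epsilon/2$ of that of $x$ for $k\le0$, and within $\epsilon/2$ of that of $z$ for $k\ge0$. So $y$ belongs to both $W^u_\epsilon(x)\subset W$ and $B(z,n,\epsilon)$. Hence
$$V_n(z)\ge\lambda(W^u_{\epsilon/2}(f^np))\ge a:=\inf_{q\in X}\lambda(W^u_{\epsilon/2}(q)).$$
By Lemma \ref{lem:local}(b), $a>0$ and $b<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $G$ be H\"older continuous. We first compare $\lambda_n$, spread over Bowen balls, with $\mu_G$.

\begin{proposition}\label{prop:key}
For each sufficiently small $\epsilon>0$ there is $C>0$ such that, for all $n\ge1$ and all continuous $\psi:X\to[0,\infty)$,
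\begin{equation}\label{eq:key}
\int_W\bigg(\frac1{\mu_G(B(y,n,\epsilon))}\int_{B(y,n,\epsilon)}\psi\,d\mu_G\bigg)d\lambda_n(y)\le C\int\psi\,d\mu_G .
\end{equation}
\end{proposition}

\begin{proof}
By Fubini's theorem and the symmetry of Bowen balls, the left side equals $\int\psi\rho_n\,d\mu_G$, where
$$\rho_n(z)=\frac1{Z_n(G)}\int_{W\cap B(z,n,\epsilon)}\frac{e^{G^n(y)}}{\mu_G(B(y,n,\epsilon))}\;e^{-\Phi^n(y)}\,d\lambda(y).$$
Taking $\psi=1$ shows that $\int\rho_n\,d\mu_G=1$. By \eqref{eq:gibbs}, the quotient in the integrand is within a factor $K$ of $e^{nP(G)}$. Writing $c_n=e^{nP(G)}/Z_n(G)$ and using \eqref{eq:jac}, we obtain
$$K^{-1}c_nV_n\le\rho_n\le Kc_nV_n .$$
Integrating with respect to $\mu_G$ and applying Lemma \ref{lem:vol} gives
\begin{equation}\label{eq:c}
K^{-1}c_n\,a\,\mu_G(U)\le1\le Kc_n\,b.
\end{equation}
Since $\mu_G(U)>0$, it follows that $\rho_n\le Kc_nb\le C:=K^2b/(a\mu_G(U))$.
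\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that $\int F\,d\mu_n\to0$ for every continuous $F$ with $\int F\,d\mu_G=0$. Put
$$\psi_n=\tfrac1n|F^n|,\qquad\omega(\epsilon)=\sup\{|F(y)-F(z)|:d(y,z)\le\epsilon\}.$$
For $z\in B(y,n,\epsilon)$ we have $\psi_n(y)\le\omega(\epsilon)+\psi_n(z)$. Averaging first over $z$ and then over $y$, as in \eqref{eq:key}, gives
\begin{equation}\label{eq:end}
\Big|\int F\,d\mu_n\Big|=\Big|\int\tfrac1nF^n\,d\lambda_n\Big|\le\int\psi_n\,d\lambda_n\le\omega(\epsilon)+C\int\psi_n\,d\mu_G .
\end{equation}
The last integral tends to $0$ by the ergodic theorem, and $C$ does not depend on $n$. Thus $\limsup_n|\int F\,d\mu_n|\le\omega(\epsilon)$, and letting $\epsilon\to0$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:cont}}\label{sec:cont}

The growth rate of $Z_n$ is a by-product of \S\ref{sec:main}. Indeed, \eqref{eq:c} shows that $e^{-nP(H)}Z_n(H)$ is bounded away from $0$ and $\infty$ whenever $H$ is H\"older continuous. Such functions are dense in $C(X)$, and both $P$ and $\frac1n\log Z_n$ are $1$-Lipschitz for the supremum norm. Therefore
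\begin{equation}\label{eq:growth}
\lim_{n\to\infty}\frac1n\log Z_n(H)=P(H)\qquad\text{for every }H\in C(X).
\end{equation}

The rest is a known convexity argument; compare \cite[Theorem 9.12]{walters}, \cite{kifer} and, for periodic orbits, \cite[Proposition 4.8]{CJPS}. We give it in full. It uses the facts that $h$ is finite and affine on $\mathcal M_f(X)$ and, since $f|X$ is expansive, upper semicontinuous \cite[Theorems 8.1 and 8.2]{walters}.

Let $G$ be continuous and let $\mu$ be an accumulation point of $(\mu_n)$. It is invariant, because $\|f_*\mu_n-\mu_n\|\le2/n$. For any $H\in C(X)$, Jensen's inequality gives
$$\frac1n\log\frac{Z_n(H)}{Z_n(G)}=\frac1n\log\int e^{H^n-G^n}\,d\lambda_n\ge\int(H-G)\,d\mu_n .$$
Passing to the limit along a subsequence and using \eqref{eq:growth}, we find
\begin{equation}\label{eq:tangent}
P(G)-\int G\,d\mu\le P(H)-\int H\,d\mu .
\end{equation}

Now let $s>h(\mu)$. The set $\mathcal K=\{(\nu,r):\nu\in\mathcal M_f(X),\ r\le h(\nu)\}$ is convex and weak star closed in $C(X)^*\times\mathbb R$, and does not contain $(\mu,s)$. By the Hahn--Banach theorem there are $H\in C(X)$ and $\beta\in\mathbb R$ with
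$$\int H\,d\nu+\beta r<\int H\,d\mu+\beta s\qquad\text{for all }(\nu,r)\in\mathcal K .$$
The choice $(\nu,r)=(\mu,h(\mu))$ shows that $\beta>0$, so we may rescale to make $\beta=1$. Taking the supremum over $\mathcal K$ then gives $P(H)\le\int H\,d\mu+s$. By \eqref{eq:tangent}, $P(G)\le\int G\,d\mu+s$. Letting $s$ decrease to $h(\mu)$ shows that $\mu$ is an equilibrium state for $G$. \qed

\section{Proof of Theorem \ref{thm:flow}}\label{sec:flow}

A mixing hyperbolic attracting flow is defined as in Definition \ref{def:attr}, with continuous time and a splitting $E^0\oplus E^s\oplus E^u$, where $E^0$ is the line spanned by the flow direction. Define $W^u(p)$, $W^u_\epsilon(p)$ and $B(y,T,\epsilon)$ by the same formulas as before, with $\phi_t$ in place of $f^k$. Thus $W^u(p)$ is the strong unstable manifold. The facts quoted above have the following counterparts.

\begin{enumerate}
\item Formula \eqref{eq:jac} holds because $|\det(D\phi_T|E^u_y)|=e^{-\Phi^T(y)}$.

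\item Parts (a) and (b) of Lemma \ref{lem:local} again come from the stable manifold theorem \cite[Chapter 6]{FH}. For (c), let $\eta>0$. The local product structure gives, for every $z\in X$ close enough to $x$, a time $|s|\le\eta$ and a point $p\in W^u_\eta(x)$ with $d(\phi_tp,\phi_{t+s}z)\le\eta$ for all $t\ge0$. If $v$ is the maximal speed of the flow, then $d(\phi_tp,\phi_tz)\le(1+v)\eta$ for all $t\ge0$. So we take $\eta=\epsilon/(1+v)$.

\item Theorem \ref{thm:bowen} holds with real $T>0$ in place of $n$, ergodicity being that of the flow. This goes back to Bowen and Ruelle \cite[Theorem 3.3]{BR} and Franco \cite{franco}. For the two-sided inequality \eqref{eq:gibbs}, see \cite[\S7.3]{FH} or \cite{climenhaga}.

\item The entropy of $\phi_1$ is finite and affine on the invariant measures. It is upper semicontinuous because $\phi_1|X$ is entropy expansive \cite{bowen-h,misiurewicz}.
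\end{enumerate}

The proofs of Lemma \ref{lem:vol}, Proposition \ref{prop:key} and Theorem \ref{thm:main} use only items 1--3 and the ergodic theorem, and never use that time is discrete. Replacing $k$, $n$ and $f^k$ by $t$, $T$ and $\phi_t$ in them proves the first assertion of Theorem \ref{thm:flow}. For the second, accumulation points are flow invariant because $\|(\phi_s)_*\mu_T-\mu_T\|\le2|s|/T$. With item 4, the argument of \S\ref{sec:cont} then applies after the same substitution. \qed

\section{Generalizations and questions}

We end with three comments on the case of a diffeomorphism and a H\"older continuous potential.

\begin{enumerate}
\item \emph{Smoothness.} The function $\Phi$ enters only through \eqref{eq:jac}, and no distortion estimate for it is used. Since Lemma \ref{lem:local} and Theorem \ref{thm:bowen} hold for $C^1$ diffeomorphisms, so does Theorem \ref{thm:main}.

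\item \emph{Shorter averages.} Let $0\le m<m+L\le n$. We may repeat \eqref{eq:end} with $\frac1L|F^L\circ f^m|$ in place of $\psi_n$, and its $\mu_G$-integral does not depend on $m$. Hence
$$\frac1L\sum_{k=m}^{m+L-1}f^k_*\lambda_n\to\mu_G\qquad\text{as }L\to\infty,$$
uniformly in $m$ and $n$. It is asked in \cite{PP-smale} whether averaging is needed. This shows that a window of arbitrarily slowly growing length is enough.

\item \emph{Speed of convergence.} This question is raised in \cite[\S7]{PP}. Let $F$ be H\"older continuous with $\int F\,d\mu_G=0$. For small fixed $\epsilon$, the difference $|F^n(y)-F^n(z)|$ is bounded uniformly in $n$, $y$ and $z\in B(y,n,\epsilon)$ \cite[\S20.2]{KH}. So $\omega(\epsilon)$ in \eqref{eq:end} can be replaced by $O(1/n)$. Exponential decay of correlations for $\mu_G$ \cite{bowen} gives $\|F^n\|_{L^2(\mu_G)}=O(\sqrt n)$, and so $\int F\,d\mu_n=O(n^{-1/2})$. We do not claim that this rate is optimal.
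\end{enumerate}

Our argument starts from the Gibbs inequality, so it does not give a new proof that $\mu_G$ exists. For the same reason it does not replace the methods of \cite{PP-ph,DQ} for systems where that inequality is unavailable. It would be interesting to know whether a non-uniform Gibbs inequality could serve in those settings.

\end{document}
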